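\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oL}{\overline{L}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title[The topology of generic isoperiodic leaves]
{The topology of generic isoperiodic leaves in connected strata with two zeros}
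\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homeomorphism type of almost every leaf of the isoperiodic
foliation in all connected strata of Abelian differentials with two zeros and
genus at least three. After filling in its punctures, such a leaf is the Loch
Ness monster, the orientable surface with one end and infinite genus. We also
compute its genus per unit area in terms of Siegel--Veech constants and find
the large genus limit of this quantity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Deforming an Abelian differential while keeping its absolute periods fixed
defines the \emph{isoperiodic foliation} of a stratum, also known as the Rel,
kernel or absolute period foliation. Much is known about its dynamics, by the
work of McMullen (\cite{McM}), Calsamiglia, Deroin and Francaviglia
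(\cite{CDF}), Hamenst\"adt (\cite{Ham}) and Winsor (\cite{Win}). Less is known
about the leaves themselves. They are surfaces precisely when the differentials
have two zeros, and the first problem is then to decide which surfaces they are.

In genus two this was done by McMullen (\cite{McM}). If the zeros are not
labeled, then a generic leaf becomes a disc when its punctures are filled in.
For the meromorphic stratum of signature $(1,1,-2)$, Faraco, Tahar and Zhang
(\cite{FTZ}) found the \emph{Loch Ness monster}, the unique orientable surface
with one end and infinite genus. Both results rest on an explicit model of the
leaf. As far as we know, the problem has been open for every holomorphic
stratum of genus at least three. In this paper we solve it for almost every
leaf of the connected strata.

Let $\mu=(m_1,m_2)$ be a partition of $2g-2$ into positive parts, with
$g\geq 3$. We denote by $\cH(\mu)$ the stratum of flat surfaces $(X,\omega)$ of
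area one with zeros $z_1,z_2$ of orders $m_1,m_2$. By Kontsevich and Zorich
(\cite{KZ}) it is connected if and only if $m_1$ and $m_2$ are odd and
distinct, and \emph{we assume this throughout}. The words ``almost every''
refer to the Masur--Veech measure. The relative period $\int_{z_1}^{z_2}\omega$
makes each leaf $L$ a translation surface. We write $\oL$ for the surface
obtained by adding the cone points at which the two zeros collide (see
Section~\ref{sec:cone}).

\begin{Thm}\label{thm:main}
For almost every leaf $L$ of the isoperiodic foliation of $\cH(\mu)$, the
surface $\oL$ is homeomorphic to the Loch Ness monster, and $L$ is the
complement in $\oL$ of an infinite closed discrete set.
\end{Thm}

The statement about the genus extends to individual leaves.

\begin{Cor}\label{cor:dense}
Every leaf that is dense in $\cH(\mu)$ has infinite genus.
\end{Cor}

The handles can be counted. In Section~\ref{sec:genus} we define the
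\emph{genus per unit area} $\fg(\mu)$ of the leaves as half the von Neumann
dimension of the space of $\ell^2$-homology classes spanned by closed curves.
For a single compact surface this definition gives the genus divided by the
area. A maximal collection of $k$ homologous saddle connections from $z_1$ to
$z_2$ cuts $X$ into $k$ pieces, whose genera form a partition
$\bfg=(g_1,\dots,g_k)$ of $g$. Let $c(\bfg)$ be the Siegel--Veech constant of
the collections of type $\bfg$, each collection being counted once, and put
\[
\kappa(\bfg)=\lcm(2g_1-1,\dots,2g_k-1).
\]
The constants $c(\bfg)$ were computed by Eskin, Masur and Zorich (\cite{EMZ}).

\begin{Thm}\label{thm:genus}
The genus per unit area of the leaves is
\begin{equation}\label{eq:genus}
\fg(\mu)=\frac12\sum_{\bfg}\Bigl(1-\frac1{\kappa(\bfg)}\Bigr)\,c(\bfg).
\end{equation}
It satisfies
\[
\frac13\leq\frac{\fg(\mu)}{(m_1+1)(m_2+1)}<\frac12
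\qquad\text{and}\qquad
\frac{\fg(\mu)}{(m_1+1)(m_2+1)}=\frac12+O(1/g),
\]
with an absolute implied constant.
\end{Thm}

For instance $\fg(1,3)=3239/1024$. The estimates in Theorem~\ref{thm:genus}
use the identity
\begin{equation}\label{eq:CMSZ}
\sum_{\bfg}c(\bfg)=(m_1+1)(m_2+1)
\end{equation}
of Chen, M\"oller, Sauvaget and Zagier (\cite[Theorem~1.3]{CMSZ}).

The proofs have two steps. First we show that the right-hand side
of~\eqref{eq:genus} is $-1/2$ times the Euler characteristic per unit area of
$\oL$. This does not determine the topology. In the list of generic leaves of
compact surface laminations given by Ghys (\cite{Ghys}), the disc and the two
surfaces with a Cantor set of ends can also have negative mean Euler
characteristic. In the second step we exclude these. The space of absolute
periods is a homogeneous space with stabilizer $\Sp(2g-2,\RR)$, a fact also
used in \cite{McM} and \cite{CDF}. This group has Kazhdan's property~(T) for
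$g\geq3$, but not for $g=2$. We pass property~(T) to the leaves by means of
Winsor's theorem that generic periods determine the leaf.

The way in which property~(T) is applied follows known ideas from measured
group theory. Its incompatibility with trees goes back to Adams and Spatzier
(\cite{AS}). Harmonic functions of finite energy were related to invariants of
equivalence relations by Gaboriau (\cite{Gab}), and to the mean curvature of
random maps by Angel, Hutchcroft, Nachmias and Ray (\cite{AHNR}). Our leaves
lie in a non-compact space and we have no uniform bound on their geometry, so
we prove the versions that we need.

\subsection*{Further directions}
We do not treat the disconnected strata, that is, the cases where both $m_i$
are even or $m_1=m_2$. There one would need a version of
Theorem~\ref{thm:winsor} below for each component. Our proof that there is only
one end is measure theoretic, and we do not know whether this conclusion holds
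for every dense leaf.

\subsection*{Organization of the paper}
In Section~\ref{sec:cone} we describe a leaf near a collision of the zeros. In
Section~\ref{sec:GB} we cut the leaves into polygons and compute their mean
Euler characteristic. In Section~\ref{sec:T} we bring in property~(T) and show
that almost every leaf has one end. Section~\ref{sec:genus} deals with the
genus and completes the proofs.

\section{Cone points of isoperiodic leaves}\label{sec:cone}

In this section we show that the collisions of the two zeros are cone points of
the leaf, and we compute their angles.

We call a leaf $L$ \emph{generic} if the period homomorphism
$H_1(X,\ZZ)\to\CC$ of its points is injective. Almost every leaf is generic. An
automorphism of $(X,\omega)\in L$ then acts trivially on homology and is
therefore trivial, so $L$ contains no orbifold points. From now on all leaves
are generic and carry their manifold topology, except in the proof of
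Corollary~\ref{cor:dense}.

For $X\in L$ and $v\in\CC$ we write $X+v$ for the endpoint of the straight
segment in $L$ that starts at $X$ and has holonomy $v$, if this segment exists.
Along it the period of every arc from $z_1$ to $z_2$ increases by $v$. We use
the following result of Minsky and Weiss (\cite{MW}, see also
\cite[Section~6]{BSW}).

\begin{Prop}\label{prop:MW}
The surface $X+v$ is defined if and only if $X$ has no saddle connection from
$z_1$ to $z_2$ with holonomy $-tv$, where $0<t\leq1$. The saddle connections
parallel to $v$ are the same on all surfaces of the segment.
\end{Prop}

Let $d(X)$ be the distance from $z_1$ to $z_2$ on $X$. It is the length of the
shortest saddle connection joining them. We write $D_\rho$ for the open disc of
radius $\rho$ about $0\in\CC$, and $D_\rho^*=D_\rho\smallsetminus\{0\}$. The
surgery in the next lemma is that of \cite{EMZ}, written in terms of branched
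covers.

\begin{Lemma}\label{lem:local}
Let $X\in L$ and $\rho>d(X)$. Suppose that all saddle connections of length at
most $4\rho$ join $z_1$ to $z_2$ and, with this orientation, have the same
holonomy $w$. Let $\bfg$ be the type of this collection. Then
$\kappa(\bfg)\geq3$, and there is a local translation $\iota$ from the
connected $\kappa(\bfg)$-fold cover of $D_\rho^*$ to $L$ that sends a point
above $w$ to $X$. Above $D^*_{\rho/2}$ the map $\iota$ is injective and
$d\circ\iota$ is the distance to the puncture.
\end{Lemma}

\begin{proof}
Let $\Sigma=\{z_1,z_2\}$ and $U'=\{x\in X:\dist(x,\Sigma)<2\rho\}$. Set
$f(z_1)=0$ and $f(z_2)=w$, and extend $f$ to $U'$ by integrating $\omega$ along
paths of length less than $2\rho$ that start in $\Sigma$. This is well defined.
Indeed, two such paths with a common endpoint form a path of length less than
$4\rho$ between zeros, which is homotopic to a chain of the short saddle
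connections.

Let $U=\{x\in U':|f(x)|<\rho\}$. If $z_j$ is a zero closest to $x\in U$, then
\[
\dist(x,\Sigma)=|f(x)-f(z_j)|<\rho+|w|<2\rho,
\]
and the shortest segment from $x$ to $z_j$ stays in $U$. Hence $U$ is
connected, and $f\colon U\to D_\rho$ is a finite cover ramified only at $z_1$
and $z_2$. Label its sheets above a point of $\partial D_\rho$. The monodromies
$\sigma_1,\sigma_2$ around $0$ and $w$ are cycles of lengths $m_1+1$ and
$m_2+1$. The boundary circles of $U$ correspond to the cycles of
$\sigma=\sigma_1\sigma_2$, whose lengths we denote by $p_1,\dots,p_k$.

Closed curves in $U$ have period zero, so they are null-homologous in $X$. Thus
$U$ is planar and each of its boundary circles separates $X$. Closing the
$i$-th component of $X\smallsetminus U$ with a cone of angle $2\pi p_i$ gives a
compact translation surface $X_i$ with one marked point and no other
singularity. Its genus $g_i$ satisfies $p_i=2g_i-1$. The set $U$ retracts onto
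$f^{-1}([0,w])$ and then onto the union of the short saddle connections.
Therefore $\bfg=(g_1,\dots,g_k)$, and $\kappa=\kappa(\bfg)$ is the order of
$\sigma$. Since $m_1\neq m_2$ we have $\sigma\neq1$, and since $\kappa$ is odd
we get $\kappa\geq3$.

Now move the branch point $w$ inside $D_\rho^*$, leaving $X\smallsetminus U$
unchanged. The absolute periods do not change, so we obtain a local translation
$\iota$ from the universal cover of $D_\rho^*$ to $L$. One turn of $w$ around
$0$ conjugates the pair $(\sigma_1,\sigma_2)$ by $\sigma^{\pm1}$. Hence $\iota$
descends to the $\kappa$-fold cover.

Let $y$ be a point above $w'\in D^*_{\rho/2}$. On $\iota(y)$ the saddle
connections inside $U$ join $z_1$ to $z_2$ with holonomy $w'$, and all others
are longer than $\rho$. So $d(\iota(y))=|w'|$, and $\iota(y)$ determines $w'$.
Consequently, if there is an isomorphism $\Phi\colon\iota(y)\to\iota(y')$ for
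a second point $y'$ above $D^*_{\rho/2}$, then $y'$ differs from $y$ by some
number $j$ of turns. The map $\Phi$ preserves $U$ and $f$, because $U$ is the
set of points reached from $z_1$ by paths along which $|\int\omega|<\rho$. It
also preserves periods, so it acts as the identity on
$\bigoplus_iH_1(X_i,\ZZ)$. It thus induces on each $X_i$ a translation
automorphism that fixes the marked point and acts trivially on homology, that
is, the identity. It follows that $\Phi$ respects the labels of the sheets, and
so $\sigma^j$ commutes with $\sigma_1$ and $\sigma_2$. Then $\sigma^j$ defines
a deck transformation of $f$. This extends to an automorphism of the sphere
obtained by closing up $U$, which fixes $z_1$, $z_2$ and the centers of the $k$
added discs. Hence $\sigma^j=1$ and $\kappa$ divides $j$.
\end{proof}

For $r<\rho/2$ the image under $\iota$ of the part above $D_r^*$ is a connected
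component of $\{d<r\}\subset L$. We call the end of $L$ defined by these
components a \emph{cone point of type $\bfg$}. Adding all cone points to $L$
gives a connected oriented surface $\oL$, in which they form a closed discrete
set. The angle at a cone point $p$ of type $\bfg$ is $2\pi\kappa(p)$, where
$\kappa(p)=\kappa(\bfg)$.

\begin{Lemma}\label{lem:rays}
Every straight ray in $L$ that cannot be continued beyond a finite time ends at
a cone point.
\end{Lemma}

\begin{proof}
After a rotation the ray is $X_t=X+t$ for $0\leq t<T$. By
Proposition~\ref{prop:MW} some saddle connections from $z_1$ to $z_2$ have
holonomy $t-T$ on $X_t$, and the lengths of all other horizontal saddle
connections stay bounded below. In view of Lemma~\ref{lem:local} it suffices to
bound the lengths of the non-horizontal ones from below.

For $\eta>0$ let $m(t)$ be the minimum of $T+1$ and of the numbers $|x|$, where
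$x+iy$ runs over the holonomies of the saddle connections of $X_t$ with
$0<|y|\leq\eta$. As $X$ has finitely many saddle connections of bounded length,
we can choose $\eta$ such that $m(0)=T+1$. Under a small change of $t$ a saddle
connection persists, $y$ is constant and $x$ changes at rate at most one.
Conversely, suppose that $t_n\to t<T$ and that we are given saddle connections
of bounded length on the $X_{t_n}$. Along a subsequence they lie in one
homotopy class, which on $X_t$ is a chain of saddle connections pointing in the
same direction. So $m$ is lower semicontinuous. Together these facts show that
$m$ is $1$-Lipschitz. Hence $m(t)\geq1$ for all $t<T$, and non-horizontal
saddle connections have length at least $\min(1,\eta)$.
\end{proof}

In particular every leaf has cone points.

\section{Voronoi polygons and the mean Euler characteristic}\label{sec:GB}

In this section we construct a cell decomposition of $\oL$ and compute the mean
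number of its cells. The result is a Gauss--Bonnet formula of the kind proved
by Connes (\cite{Con}) for compact foliated manifolds.

\subsection{The transverse measure}
In period coordinates the Masur--Veech probability measure $\lambda$ is the
product of the flat area on the leaves and of a measure on the absolute periods
that is invariant under $\Sp(2g,\RR)$. The second factor defines an invariant
transverse measure $\nu$. It assigns a mass to every Borel set meeting each
leaf in a countable set, and this mass is preserved by Borel bijections that
move points inside their leaves. One should think of $\nu(A)$ as the number of
points of $A$ per unit area of a leaf. Representing cone points or edges by
points of $L$, chosen in a Borel way, we also apply $\nu$ to sets of such
objects.

The invariance of $\nu$ is equivalent to the \emph{mass transport principle}
(see \cite{FM}). If $A$ and $B$ are two such sets and $M\geq0$ is a Borel
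function on pairs lying in the same leaf, then
\begin{equation}\label{eq:MTP}
\int_A\sum_{b\in B}M(a,b)\,d\nu(a)=\int_B\sum_{a\in A}M(a,b)\,d\nu(b).
\end{equation}
This also holds with $(A,\nu)$ replaced by $(\cH(\mu),\lambda)$ and the sum
over $a$ replaced by the integral over the leaf. A set has $\nu$-measure zero
if and only if almost every leaf avoids it.

Let $\cP$ be the set of all cone points, and let $\cP_\bfg\subset\cP$ consist
of those of type~$\bfg$. We abbreviate $c=\sum_\bfg c(\bfg)$.

\begin{Prop}\label{prop:density}
We have $\nu(\cP_\bfg)=c(\bfg)/\kappa(\bfg)$. In particular
$\int_\cP\kappa\,d\nu=c$ and $0<\nu(\cP)\leq c/3$.
\end{Prop}

\begin{proof}
Let $M(X,p)$ be the number of straight segments of length at most one from
$X\in L$ to $p\in\cP_\bfg$ that contain no other cone point. On almost every
$X$, saddle connections from $z_1$ to $z_2$ pointing in the same direction are
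homologous (\cite[Proposition~3.1]{EMZ}). By Proposition~\ref{prop:MW} and
Lemma~\ref{lem:rays}, the sum $\sum_pM(X,p)$ therefore counts the collections
of type $\bfg$ and length at most one on $X$. By the Siegel--Veech formula
(\cite{Vee}, \cite{EM}) its mean is $\pi c(\bfg)$.

On the other hand, the holonomy of a segment between two cone points is an
absolute period. So all but countably many rays from $p$ continue forever, and
$\int_LM(X,p)\,d\area(X)=\pi\kappa(\bfg)$. The first claim follows
from~\eqref{eq:MTP}. The last one uses $\kappa\geq3$.
\end{proof}

\subsection{The Voronoi decomposition}
For $X\in L$ let $A(X)\subset\CC$ be the finite set of negatives of the
holonomies of the shortest saddle connections from $z_1$ to $z_2$. These are
the vectors of the shortest segments in $\oL$ from $X$ to a cone point. On a
nearby surface every shortest saddle connection from $z_1$ to $z_2$ is the
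continuation of a shortest one on $X$. Hence for small $v$
\begin{equation}\label{eq:dlocal}
d(X+v)=\min_{a\in A(X)}|v-a|.
\end{equation}
In particular $d$ is $1$-Lipschitz.

For $p\in\cP$ let $C_p$ be the infinite Euclidean cone of angle
$2\pi\kappa(p)$, regarded as the tangent cone at $p$. The exponential map
$\exp_p$ is defined on the open set of those $y\in C_p$ for which the segment
from $p$ with vector $y$ meets no further cone point. We set
\[
\Vor(p)=\{y\in C_p:\exp_p(y)\text{ is defined and }d(\exp_p(y))=|y|\},
\]
where $d(p)=0$.

\begin{Prop}\label{prop:voronoi}
For almost every leaf all sets $\Vor(p)$ are compact polygons, and they are the
faces of a locally finite cell decomposition of $\oL$. Its one-skeleton is
$\Theta_L=\{X:|A(X)|\geq2\}$. Its vertices are the points with $|A(X)|\geq3$,
and $|A(X)|$ is their degree.
\end{Prop}

\begin{proof}
The map $\bigsqcup_p\Vor(p)\to\oL$ is onto, and its fiber over $X\in L$ is
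identified with $A(X)$. By~\eqref{eq:dlocal} it looks near $X$ like the planar
Voronoi decomposition of the cocircular set $A(X)$ near the center of the
circle. Thus $\Vor(p)$ is locally a convex polygon away from the apex. It
contains a neighborhood of the apex by Lemma~\ref{lem:local}. Only compactness
remains to be shown.

As $d$ is $1$-Lipschitz, $\Vor(p)$ is star-shaped about the apex. It is also
closed. Indeed, if $y$ is a limit of points of $\Vor(p)$, then by continuity
$d(\exp_p(ty))=t|y|$ for all $t\leq1$ for which the left-hand side is defined.
So $d$ does not tend to zero along this ray, and by Lemma~\ref{lem:rays} the
ray extends to $t=1$.

Suppose that $\Vor(p)$ is unbounded. Being closed and star-shaped, it contains
an infinite ray. Its intersection with a closed sector of angle $\pi/2$
bisected by this ray is closed, connected and locally convex, hence convex. It
therefore contains a half-strip and has infinite area. But~\eqref{eq:MTP} gives
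$\int_\cP\area(\Vor(p))\,d\nu=1$, so this happens only on a null set of leaves.
\end{proof}

We discard this null set. The graph $\Theta_L$ is connected and locally finite,
possibly with loops and multiple edges. Since the faces are compact and the
decomposition is locally finite, $\Theta_L$ and $\oL$ have the same ends. Let
$\cV$ and $\cE$ be the sets of vertices and edges of all the graphs $\Theta_L$.

\begin{Prop}\label{prop:GB}
The masses $\nu(\cV)$ and $\nu(\cE)$ are finite, and $\nu(\cV)-\nu(\cE)=-c$.
\end{Prop}

\begin{proof}
The exterior angles of the polygon $\Vor(p)$ add up to $2\pi\kappa(p)$. The
exterior angles of the corners meeting at a vertex of degree $r$ add up to
$\pi(r-2)$. By~\eqref{eq:MTP} and Proposition~\ref{prop:density},
\[
\int_\cV(\deg-2)\,d\nu=2\int_\cP\kappa\,d\nu=2c.
\]
As $\deg\geq3$, this gives $\nu(\cV)\leq2c$. Finally
$2\nu(\cE)=\int_\cV\deg\,d\nu=2c+2\nu(\cV)$.
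\end{proof}

Since $L$ retracts onto $\Theta_L$, the identity~\eqref{eq:CMSZ} thus says that
the punctured leaves have Euler characteristic $-(m_1+1)(m_2+1)$ per unit area.

\section{Ends of leaves via property (T)}\label{sec:T}

The goal of this section is the following result.

\begin{Prop}\label{prop:oneend}
For almost every leaf the graph $\Theta_L$ is infinite and has one end.
\end{Prop}

\subsection{The space of absolute periods}
Equip $\ZZ^{2g}$ with its standard symplectic form. Let $P$ be the space of
homomorphisms $\phi\colon\ZZ^{2g}\to\CC$ whose real and imaginary parts have
symplectic product one. We say that $(X,\omega)$ \emph{has periods $\phi$} if
some symplectic isomorphism $\ZZ^{2g}\cong H_1(X,\ZZ)$ identifies $\phi$ with
the period homomorphism. We need the following form of Winsor's connectedness
theorem, for our strata with two zeros of distinct odd orders.

\begin{Thm}[{\cite{Win}}]\label{thm:winsor}
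For Lebesgue almost every $\phi\in P$, any two surfaces in $\cH(\mu)$ with
periods $\phi$ lie in the same leaf.
\end{Thm}

We have $P=\Sp(2g,\RR)/G$ with $G=\Sp(2g-2,\RR)$. The group $G$ acts from the
right on the probability space $Z=\Sp(2g,\ZZ)\backslash\Sp(2g,\RR)$, and its
orbits correspond to the $\Sp(2g,\ZZ)$-orbits in $P$. This action is ergodic by
Moore's theorem (\cite[Section~2.2]{Zim}).

The set of $z\in Z$ whose periods occur in $\cH(\mu)$ is open, non-empty and
$G$-invariant, so it has full measure. By Theorem~\ref{thm:winsor} we obtain,
outside null sets, a bijection $zG\mapsto L_z$ between $G$-orbits and leaves.
Period coordinates show that a set of leaves is null if and only if the
corresponding subset of $Z$ is null. In particular a measurable property of
leaves holds either almost always or almost never.

A function $\psi$ on pairs of points of a set is \emph{of negative type} if
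$\psi(p,q)=\|F(p)-F(q)\|^2$ for some map $F$ to a real Hilbert space.

\begin{Lemma}\label{lem:T}
Let $\psi$ be a measurable function on pairs of vertices in the same leaf that
is of negative type on each leaf. Then there are a constant $N$ and a
measurable set $B\subset\cV$ meeting almost every leaf such that
$\psi(p,q)\leq N$ for all $p,q\in B$ in the same leaf.
\end{Lemma}

\begin{proof}
Let $t>0$. By Schoenberg's theorem (\cite[Appendix~C]{BHV}) the kernel
$e^{-t\psi}$ is positive definite on each leaf $L$. Let $K_L^t$ be the Hilbert
space generated by unit vectors $e_p$, one for each vertex $p$ of $\Theta_L$,
with $\la e_p,e_q\ra=e^{-t\psi(p,q)}$. The measurable field
$z\mapsto K^t_{L_z}$ is constant along $G$-orbits. Hence
$(\pi_t(h)\xi)(z)=\xi(zh)$ defines a unitary representation of $G$ on its
square-integrable sections. Being measurable on a separable Hilbert space, this
representation is continuous.

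Choose measurably a vertex $o(z)$ of $L_z$ and let $\xi(z)=e_{o(z)}$. Then
\[
\la\pi_t(h)\xi,\xi\ra=\int_Ze^{-t\psi(o(zh),o(z))}\,dz.
\]
As $t$ decreases to zero these continuous functions of $h$ increase to one. By
Dini's theorem the convergence is uniform on compact sets. Since $g\geq3$, the
group $G$ has property~(T) (\cite[Section~1.5]{BHV}). For small $t$ there is
therefore a $G$-invariant section $\zeta$ with $\|\zeta-\xi\|<1/2$
(\cite[Section~1.1]{BHV}).

For almost every $z$ the function $h\mapsto\zeta(zh)$ is essentially constant.
Its essential value depends only on the leaf $L=L_z$, and we denote it by
$\zeta_L$. Let $B$ consist of the vertices $p$ with $\|e_p-\zeta_L\|<1/2$,
where $L$ is the leaf of $p$. It contains $o(z)$ for a set of $z$ of positive
measure, so it meets almost every leaf. For $p,q\in B$ in the same leaf we have
$2-2e^{-t\psi(p,q)}=\|e_p-e_q\|^2<1$. Hence $N=(\log2)/t$ has the required
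property.
\end{proof}

\subsection{Counting ends}
The next lemma is a standard application of mass transport.

\begin{Lemma}\label{lem:spread}
Let $B\subset\cV$ be measurable. For almost every leaf $L$ that meets $B$ and
every finite set $K$ of vertices, each infinite component of
$\Theta_L\smallsetminus K$ meets $B$.
\end{Lemma}

\begin{proof}
Let every vertex distribute a unit of mass equally among the finitely many
points of $B$ closest to it in the graph metric. Since $\nu(\cV)<\infty$,
equation~\eqref{eq:MTP} shows that on almost every leaf each point receives
finite mass. Suppose that an infinite component $C$ of
$\Theta_L\smallsetminus K$ avoids $B$. A shortest path from a vertex of $C$ to
$B$ passes through some $k\in K$ and ends at a point of $B$ closest to $k$.
Thus finitely many points receive all the mass of $C$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oneend}]
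Suppose first that almost every $\Theta_L$ is finite. Fix a Borel injection
$\cV\to[0,1]$. Its minimum over the vertices of $L_z$ is a $G$-invariant
function on $Z$ that separates leaves. This contradicts ergodicity, since each
leaf is a null set.

Suppose now that almost every $\Theta_L$ has at least two ends. An
\emph{$r$-cut} is a connected set $K$ of at most $r$ vertices such that
$\Theta_L\smallsetminus K$ has at least two infinite components. For some $r$
almost every leaf has an $r$-cut. Define
\[
\psi(p,q)=\sum_{(K,C)}|1_C(p)-1_C(q)|^2,
\]
where $K$ runs over the $r$-cuts and $C$ over the infinite components of
$\Theta_L\smallsetminus K$. A pair $(K,C)$ contributes only if $K$ meets a
fixed path from $p$ to $q$, so the sum is finite by local finiteness. The
function $\psi$ is of negative type. Let $B$ and $N$ be given by
Lemma~\ref{lem:T}.

On almost every leaf, each infinite component of the complement of a finite set
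contains an $r$-cut. To see this, apply Lemma~\ref{lem:spread} to the set of
vertices that belong to $r$-cuts and to the $r$-neighborhood of the finite set.

Fix $p\in B$ and a pair $(K_1,C_1)$ with $p\notin C_1$. Given $(K_j,C_j)$,
choose an $r$-cut $K_{j+1}\subset C_j$. The complement of $C_j$ is connected
and avoids $K_{j+1}$, so it lies in one component of
$\Theta_L\smallsetminus K_{j+1}$. Let $C_{j+1}$ be an infinite component
different from that one. Then $C_{j+1}\subsetneq C_j$. By
Lemma~\ref{lem:spread} each $C_j$ contains a point $q_j\in B$, and
$\psi(p,q_j)\geq j$. For $j>N$ this is a contradiction.
\end{proof}

\section{The genus of leaves}\label{sec:genus}

In this section we show that the mean Euler characteristic of $\oL$ is entirely
due to handles, and we deduce the results of the introduction.

\subsection{Cycles and harmonic functions}
We write $e^-$ and $e^+$ for the endpoints of an oriented edge $e$ of
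$\Theta_L$. Let $\ell^2(L)$ be the real Hilbert space of square-summable
one-chains, in which the edges are orthonormal and reversing an edge changes
its sign. Consider the following closed subspaces:
\begin{itemize}
\item $S_L$, spanned by the stars $\sum_{e^-=p}e$ of the vertices $p$;
\item $Y_L$, spanned by the finite cycles;
\item $Y^0_L\subset Y_L$, spanned by the boundaries of the faces.
\end{itemize}
Stars are orthogonal to cycles. We obtain an orthogonal decomposition
\begin{equation}\label{eq:hodge}
\ell^2(L)=S_L\oplus Y_L^0\oplus H_L\oplus W_L,
\end{equation}
where $H_L=Y_L\ominus Y_L^0$ and $W_L=(S_L\oplus Y_L)^\perp$. Orthogonal
projection induces a map $H_1(\oL,\RR)\to H_L$ with dense image. The space
$W_L$ consists of the gradients of the harmonic functions of finite energy on
$\Theta_L$.

For a measurable family $Q$ of closed subspaces $Q_L\subset\ell^2(L)$ with
orthogonal projections $\Pi_Q$, the von Neumann dimension is
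\[
\dim_\nu Q=\int_\cE\la\Pi_Qe,e\ra\,d\nu(e).
\]
It is additive in orthogonal sums. We define the genus per unit area by
\[
\fg(\mu)=\tfrac12\dim_\nu H.
\]

\begin{Lemma}\label{lem:dims}
We have $\dim_\nu S=\nu(\cV)$ and $\dim_\nu Y^0=\nu(\cP)$.
\end{Lemma}

\begin{proof}
Send the basis vector of a vertex to its star divided by its degree. This
defines an operator $T$ of norm at most $\sqrt2$ from the square-summable
functions on the vertices to $S_L$, with dense image. If $Tu=0$, then $u/\deg$
is constant. As $\Theta_L$ is infinite, this forces $u=0$. Hence the polar part
$J$ of $T$ is an isometry onto $S_L$. Applying~\eqref{eq:MTP} to
$M(p,e)=\la J\delta_p,e\ra^2$ gives $\nu(\cV)=\dim_\nu S$.

For $Y^0$ we send a face to its oriented boundary divided by its number of
sides. The surface $\oL$ is connected and oriented and has infinitely many
faces, so the same argument applies.
\end{proof}

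\begin{Prop}\label{prop:HD}
For almost every leaf $W_L=0$.
\end{Prop}

\begin{proof}
For vertices $p,q$ of $\Theta_L$ let $b(p,q)$ be the projection to $W_L$ of a
path from $p$ to $q$. It does not depend on the path, because $W_L\perp Y_L$.
We have
\begin{equation}\label{eq:b}
\|b(e^-,e^+)\|\leq1\qquad\text{and}\qquad\sum_{e^-=p}b(p,e^+)=0,
\end{equation}
the latter because $W_L\perp S_L$.

The function $\psi=\|b\|^2$ is of negative type. Let $B$ be given by
Lemma~\ref{lem:T}. For a vertex $p_0$ of $\Theta_L$ the set
$\{b(p_0,q):q\in B\cap L\}$ is non-empty and bounded, so it has a unique
circumcenter $x\in W_L$. The map $F(p)=b(p_0,p)-x$ does not depend on $p_0$. It
is therefore a measurable section over $\cV$, and $F(q)-F(p)=b(p,q)$.

For a positive integer $R$ let $F_R(p)$ be the projection of $F(p)$ to the
closed ball of radius $R$ in $W_L$. Consider
\[
I=\int_\cV\sum_{e^-=p}\bigl\la F(e^+)-F(p),\,F_R(e^+)-F_R(p)\bigr\ra\,d\nu(p).
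\]
The terms containing $F_R(e^+)$ and those containing $F_R(p)$ are separately
integrable, by~\eqref{eq:b} and since $\nu(\cE)<\infty$. Reversing the edges in
the former and using~\eqref{eq:MTP}, we obtain
\[
I=-2\int_\cV\Bigl\la\sum_{e^-=p}b(p,e^+),\,F_R(p)\Bigr\ra\,d\nu(p)=0.
\]
On the other hand each summand of $I$ is at least $\|F_R(e^+)-F_R(p)\|^2$, as
holds for the projection to any closed convex set. So on almost every leaf all
the $F_R$ are constant, and hence so is $F$. Thus every edge has projection
zero to $W_L$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take dimensions in~\eqref{eq:hodge}. By Lemma~\ref{lem:dims} and
Propositions~\ref{prop:HD} and~\ref{prop:GB},
\[
2\fg(\mu)=\nu(\cE)-\nu(\cV)-\nu(\cP)=c-\nu(\cP).
\]
Formula~\eqref{eq:genus} and the two bounds now follow from
Proposition~\ref{prop:density} and~\eqref{eq:CMSZ}.

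For the asymptotics consider the partition $(g)$ with one part. By \cite{EMZ},
\begin{equation}\label{eq:multone}
c((g))=(2g-1)\,\frac{\vol\cH(2g-2)}{\vol\cH(m_1,m_2)}.
\end{equation}
Both $(2g-1)\vol\cH(2g-2)$ and $(m_1+1)(m_2+1)\vol\cH(m_1,m_2)$ are equal to
$4+O(1/g)$, uniformly in $\mu$ (\cite{Agg}, \cite[Theorem~1.5]{CMSZ}). Together
with~\eqref{eq:CMSZ} this gives $c((g))=c\,(1+O(1/g))$. Therefore
\[
\nu(\cP)\leq\frac{c((g))}{2g-1}+\bigl(c-c((g))\bigr)=O(c/g).\qedhere
\]
\end{proof}

\begin{Ex}
Let $\mu=(1,3)$. The volumes $\vol\cH(4)=61\pi^6/108864$ and
$\vol\cH(1,3)=16\pi^6/42525$ (see \cite{EMZ}), together with
\eqref{eq:multone} and~\eqref{eq:CMSZ}, give $c((3))=7625/1024$ and
$c((2,1))=567/1024$. Per unit area a leaf thus has $1525/1024$ cone points of
angle $10\pi$ and $189/1024$ cone points of angle $6\pi$. Hence
$\fg(1,3)=3239/1024$.
\end{Ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
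Since $\fg(\mu)>0$, we have $H_L\neq0$ for almost every leaf. Suppose that
$H_L$ has finite dimension for almost every leaf. Then
$e\mapsto\la\Pi_He,e\ra$ is a non-zero summable function on the edges of
$\Theta_L$. The endpoints of the edges on which it is maximal form a measurable
set $B$ that meets almost every leaf in a finite non-empty set. As $\Theta_L$
is infinite, this contradicts Lemma~\ref{lem:spread} with $K=B\cap L$.

Thus $H_1(\oL,\RR)$ has infinite dimension for almost every leaf. By
Proposition~\ref{prop:oneend} the surface $\oL$ has one end. An orientable
surface with one end and finite genus is a closed surface with one puncture,
and has finitely generated homology. So $\oL$ has infinite genus, and it is the
Loch Ness monster by the classification of surfaces (\cite{Ric}). Its cone
points correspond to the faces of the Voronoi decomposition, so there are
infinitely many of them.
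\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Fix $k\geq1$. By Theorem~\ref{thm:main} some generic leaf contains a compact
connected subsurface $K$ of genus $k$. The monodromy of a loop in $K$ preserves
the injective period homomorphism, so it acts trivially on $H_1(X,\ZZ)$. The
absolute periods therefore define a single-valued submersion to $P$ on a
tubular neighborhood of $K$ in $\cH(\mu)$, and its fibers are open subsets of
leaves. As $K$ is compact, every leaf passing close enough to a fixed point of
$K$ contains a diffeomorphic copy of $K$. In particular a dense leaf has genus
at least $k$.
\end{proof}

\end{document}
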